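# Existence and stability of self-organized pacemakers in birhythmic media of one, two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Autonomous pacemakers are proved to exist and to be linearly stable, for an open set of parameters, in the full amplitude equations of the pitchfork-Hopf bifurcation in one, two and three dimensions. Their spectrum, including all nonradial modes, is reduced to an explicit dispersion relation. Circular and spherical cores have no static shape instability, but large cores are always unstable. In one dimension, breathing and swinging instabilities require a positive linear dispersion coefficient and occur only below a sharp explicit bound on the ratio of time scales.

---

Concentric waves spreading from a periodic source were among the first patterns seen in the Belousov-Zhabotinsky reaction [1]. The source is usually a local heterogeneity [2], and the theory of such imposed pacemakers is well developed and partly rigorous [3–6]. Less is known about sources that a uniform medium sustains by itself. Mikhailov found them in an enlarged Ginzburg-Landau model [7]. Stich, Ipsen and Mikhailov argued that they are generic near the onset of birhythmicity [8,9]. Their one-dimensional solution combines a phase approximation with a formal front approximation. Its stability was inferred from a quasistatic argument and from simulations, which also revealed breathing and swinging cores. The general theory of sources [10,11] takes existence and spectral stability as hypotheses.

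In this Letter we prove both properties for the amplitude equations of Ref. [8], with no term discarded, in dimensions $d=1,2,3$. We also determine analytically when and how stability is lost.

The oscillation amplitude $A$ and the real mode $z$ obey

$$
\begin{aligned}
\partial_tA&=A-(1+i\alpha)|A|^2A+(1+i\beta)\nabla^2A+(1-i\epsilon)Az,\\
\tau\partial_tz&=\sigma-\gamma|A|^2+z-\nu z^3+\lambda^2\nabla^2z
\end{aligned}\tag{1}
$$

on $\mathbb R^d$. As in Ref. [8], we take $B=\beta-\alpha$, $C=-(\alpha+\epsilon)$ and $D=1+\alpha\beta$ positive. Otherwise $\alpha,\beta,\epsilon$ are arbitrary. Put

$$\Gamma=\frac DB,\qquad b=\frac{\beta B}{D},\qquad z_*=\frac{D^2}{2BC},\qquad a=\frac b2+\frac{B}{2C}.$$

Note that $1+b=(1+\beta^2)/D>0$. We exchange the other five parameters for $\delta,\eta,g,\theta>0$ and $h$ through

$$
\nu=\frac{2}{Mz_*^2\delta^4},\quad \lambda^2=\frac{\eta^2}{M\delta^2},\quad \tau=\frac{\theta\lambda^2}{D},\quad \gamma=\frac{\eta gB}{3MC},\quad \sigma=\gamma-\frac{\delta^2\eta z_*(2h+gb)}{3M},\tag{2}
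$$

where $M=2+2\eta ga/3$. This change is invertible. The small numbers $\delta$ and $\eta$ measure the wavenumber and the relative front width, $g$ the feedback, and $\theta$ the ratio of time scales.

Write $z=-\delta^2z_*w$ and $A=\exp[W-i(\alpha-\delta^2D^2/2B)t]$, with $W=\ln\rho-i\Gamma\phi$. Taking $\delta x$ and $D\delta^2t$ as new coordinates turns Eqs. (1) exactly into

$$
\begin{aligned}
D\partial_tW&=(1+i\beta)(\nabla^2W+\nabla W\!\cdot\!\nabla W)+(1+i\alpha)\Gamma^2N-(1-i\epsilon)z_*w-\frac{iD^2}{2B},\\
\theta\eta^2\partial_tw&=\eta^2\nabla^2w+2(w-w^3)+\tfrac23\eta\,(h-gF),
\end{aligned}\tag{3}
$$

with $N=(1-\rho^2)/(\Gamma\delta)^2$ and $F=N-aw-b/2$. By the system with $\delta=0$ we mean Eqs. (3) with $\rho=1$ and $N$ a free multiplier. Eliminating $N$ then gives

$$\partial_t\phi=\nabla^2\phi+|\nabla\phi|^2+\tfrac12(1+w),\qquad F=(1+b)|\nabla\phi|^2-b\,\partial_t\phi.\tag{4}$$

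We first describe the limiting pacemaker. It has $w=1$ in a core $r<R$ and $w=-1$ outside. The Hopf-Cole substitution [3] $\phi=k^2t+\ln Q$ makes $Q$ the ground state of

$$\nabla^2Q+\mathbf 1_{r<R}\,Q=k^2Q,\qquad 0<k<1.$$

This state exists for all $R>0$ if $d\le2$, and for $R>\pi/2$ if $d=3$. Let $q^2=1-k^2$ and let $p_0=-Q'/Q$ be the local wavenumber. Define

$$P=p_0(R),\qquad j=-p_0'(R+),\qquad h_0(R)=\frac{d-1}{R}+g\,[(1+b)P^2-bk^2].\tag{5}$$

Then $p_0'(R-)=1-j$. For $d=1$ one has $P=k$, $j=0$, $R=q^{-1}\arctan(k/q)$ and $h_0=gk^2$. In the original units these reproduce the wavenumber and radius of Ref. [8].

Consider a perturbation with growth rate $s$ and angular degree $\ell$. For $d=1$, the values $\ell=0,1$ denote even and odd perturbations. Put $\mu_\ell=\ell(\ell+d-2)$ and

$$\mathcal H_\ell=-\partial_r^2-\Big(\frac{d-1}{r}-2p_0\Big)\partial_r+\frac{\mu_\ell}{r^2}.$$

Let $\psi$ solve $(s+\mathcal H_\ell)\psi=0$ for $r\ne R$, with $\psi(R)=1$. We choose the solution for which $Q\psi$ is proportional to $r^{1-d/2}I_{\ell+d/2-1}(\kappa_ir)$ inside and to $r^{1-d/2}K_{\ell+d/2-1}(\kappa_or)$ outside. Here $I,K$ are modified Bessel functions, $\kappa_i=\sqrt{s-q^2}$ and $\kappa_o=\sqrt{s+k^2}$. Define

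$$X_\ell=\psi'(R-),\qquad Y_\ell=-\psi'(R+),\qquad G_\ell=\frac1{X_\ell+Y_\ell},\qquad U_\ell=Y_\ell G_\ell,$$

and the dispersion function

$$\mathcal D_\ell(s)=\theta s+\frac{\mu_\ell-d+1}{R^2}+g\,\big[\,2(1+b)P\,(U_\ell-j)-b\,s\,G_\ell\,\big].\tag{6}$$

As usual for sources [10,11], perturbations of $(W,w)$ are taken in an $L^2$ space with an exponentially decaying weight, specified below. This space contains all bounded perturbations. We call a pacemaker *stable* if two conditions hold:

- The emitted plane wave is linearly stable without any weight.
- For some $c>0$, the spectrum in $\mathrm{Re}\,s\ge-c$ consists only of the $d+1$ zero eigenvalues due to phase shifts and translations.

Linear perturbations then converge exponentially to such a shift. Our results are the following.

**(I)** *Fix $R,g,\theta$. For all small $\eta$ and all $\delta<\delta_0(\eta)$, there is a value of $h$ for which Eqs. (3) have a solution $\rho(r)$, $w(r)$, $\phi=\omega t-\int_0^rp\,dr$ with $w(R)=0$. It tends at infinity to a linearly stable outgoing plane wave. As $\delta\to0$ and then $\eta\to0$, one has $h\to h_0(R)$, $\omega\to k^2$ and $p\to p_0$. For a fixed small $s_0>0$, the spectrum in $\mathrm{Re}\,s\ge-s_0$ consists of finitely many eigenvalues. They converge, with multiplicities, to the phase eigenvalue $0$ and the zeros of the $\mathcal D_\ell$, each counted once per angular harmonic.*

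**(II)** *One has*

$$\mathcal D_0(0)=h_0'(R),\qquad \mathcal D_1(0)=0,\qquad \mathcal D_1'(0)=\theta+gP,\qquad \mathcal D_\ell(0)>0\quad(\ell\ge2).\tag{7}$$

*No nonradial mode is unstable if $\theta>g[(1+b)R+\max(b,0)P]$. If $h_0'(R)>0$, the pacemaker is stable for all sufficiently large $\theta$. If $h_0'(R)<0$, it is unstable for every $\theta$. For $d=1$, $h_0'$ is always positive. For $d=2,3$ it is positive on an interval of radii when $g$ is large enough, but for every $g$ it is negative at all large $R$. In each dimension, Eqs. (1) have stable pacemakers for an open set of $(\tau,\sigma,\gamma,\nu,\lambda)$.*

**(III)** *Let $d=1$. If $\beta\le0$, the pacemaker is stable for every $\theta>0$. If $\beta>0$, it is unstable for small $\theta$ and stable for $\theta>\max(\theta_0,\theta_1)$. At $\theta_0$ (breathing) and $\theta_1$ (swinging), the corresponding $\mathcal D_\ell$ has a pair of nonzero imaginary zeros, and*

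$$0<\theta_\ell\le\frac gk\,\frac{b^2}{2(2+b)}.\tag{8}$$

*The ratio of $\theta_0$ to this bound tends to $1$ as $R\to0$. As $b\to0+$, both thresholds are asymptotic to $gb^2/8k$, and their order alternates infinitely often.*

Assertions about stability in (II) and (III) refer to fixed $R,g,\theta$, with $\eta$ and $\delta$ small as in (I). Below, $\lesssim$ hides constants independent of $\eta,\delta,s,\ell$. All estimates are locally uniform in $R,g,\theta$.

We begin the proof of (I) with the construction of the pacemaker. With $E=\nabla^2\rho/(\Gamma^2\rho)$, the stationary form of the first of Eqs. (3) is

$$
\begin{aligned}
&p'+(d-1)p/r+2p\rho'/\rho=p^2-E-\omega+\tfrac12(1+w),\\
&N+(1+b)E=S,\qquad S:=aw+b/2+(1+b)p^2-b\omega .
\end{aligned}\tag{9}
$$

Thus $F=(1+b)(p^2-E)-b\omega$. We work with bounded Lipschitz radial functions and the norm $\|f\|_\eta=\sup|f|+\eta\sup|f'|$.

Setting $\rho=1-\Gamma^2\delta^2n/2$ turns the second line of Eqs. (9) into

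$$n=J[S+\delta^2\Pi(n,S)],\qquad J=\big[1-\tfrac12(1+b)\delta^2\nabla^2\big]^{-1},$$

with $\Pi$ a polynomial. The operator $J$ is a convolution with a probability density of width $O(\delta)$. It does not increase the norm, and $\sup|Jf-f|\lesssim(\delta/\eta)\|f\|_\eta$. For bounded $\|S\|_\eta$, the contraction principle therefore determines $n$. As maps of $S$ into the bounded functions, $E=(S-N)/(1+b)$ and $\rho'/\rho$ have size and Lipschitz constant $O(\delta/\eta)$.

Let $H=\tanh$, $\xi=(R^2-r^2)/(2R\eta)$ and $w_0=H(\xi)$. Direct differentiation gives

$$\eta^2\nabla^2w_0+2(w_0-w_0^3)=-\frac\eta R\,(2\xi H''+dH').$$

With $p=p_0+y$, $\omega=k^2+\omega_1$ and $w=w_0+\eta v$, the remaining equations are

$$y'+\Big(\frac{d-1}r-2p_0\Big)y+\omega_1=f_1:=\frac{1+w}2-\mathbf 1_{r<R}+y^2-E-\frac{2p\rho'}\rho,\tag{10}$$

$$\eta^2\nabla^2v+(2-6w_0^2)v+\frac{2h}3=f_2:=\frac{2\xi H''+dH'}R+\frac{2gF}3+6\eta w_0v^2+2\eta^2v^3,\tag{11}$$

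with $y(0)=0$ and $v(R)=0$.

For given bounded $f_1$, Eq. (10) has a unique bounded solution. The constant $\omega_1$ is the mean of $f_1$ with weight $r^{d-1}Q^2$, and

$$r^{d-1}Q^2y=\int_0^r(f_1-\omega_1)\,r^{d-1}Q^2\,dr .$$

Since $Q$ decays exponentially, $\|y\|_\eta+|\omega_1|\lesssim\sup|f_1|$. The term $(1+w_0)/2-\mathbf 1_{r<R}$ is concentrated in a layer of width $\eta$ and contributes only $O(\eta)$.

For given $f_2$, Eq. (11) is a Fredholm problem of index zero for $(v,h)$, because $1-w_0^2$ decays. We claim that $\|v\|_\eta+|h|\lesssim\sup|f_2|$. By the elliptic gradient estimate, it suffices to exclude a sequence with $\eta\to0$, $f_2\to0$ and $\sup|v|+|h|=1$. In the layer, a subsequence would converge to a bounded solution of

$$v_{\xi\xi}+(2-6H^2)v+2h/3=0 .$$

Integration against $H'$ gives $h=0$. Hence $v\propto H'$, and the condition at $r=R$ gives $v=0$. Outside the layer $2-6w_0^2\le-3$, so the maximum principle yields $\sup|v|\to0$. This contradiction proves the claim, and with it unique solvability.

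Now solve Eq. (10), insert the new $y$ and $\omega_1$ into $f_2$, and solve Eq. (11). This map preserves a set on which $\|v\|_\eta\lesssim1$ and $\|y\|_\eta+|\omega_1|\lesssim\eta+\delta/\eta$. Its Lipschitz constant there is $O(\eta+\delta/\eta)$. Its fixed point is the required solution, and is continuous in $\delta$ at $\delta=0$. Uniqueness and local compactness make $h$ continuous in $R$.

Each step preserves the existence of limits as $r\to\infty$. The far field is therefore a plane wave, with wavenumber $k_\infty$ close to $k$. Finally, integrate the layer limit of Eq. (11) against $H'$. Since $\int H'd\xi=2$ and $\int H'^2d\xi=4/3$, we obtain $h\to h_0(R)$.

We turn to the spectrum, first for $\delta=0$. Fix a cutoff function $\chi$, equal to $1$ near $R$ and supported in a small interval $\mathcal I$ around $R$. The norm is $\|f\|^2=\int|f|^2\varpi^2r^{d-1}dr$. The weight $\varpi$ is smooth, equals $1$ up to the outer end of $\mathcal I$, and is proportional to $\exp(-\int p\,dr)$ at large $r$. Here, and in $\mathcal H_\ell$ during this part of the proof, $p$ is the solution for $\delta=0$ and the given $\eta$.

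The perturbations $\psi$ of $\phi$ and $\zeta$ of $w$ satisfy $(s+\mathcal H_\ell)\psi=\zeta/2$. Eliminating $\psi$ gives $\mathcal T\zeta=0$, where

$$
\begin{aligned}
\mathcal T&=\theta s+\eta^{-2}\mathcal L+\mu_\ell/r^2-\eta^{-1}\mathcal K,\\
\mathcal L&=-\eta^2\nabla_r^2+6w^2-2,\qquad \mathcal K=\tfrac g3\,[\,2(1+b)p\,\partial_r+bs\,](s+\mathcal H_\ell)^{-1}.
\end{aligned}\tag{12}
$$

The operators $\mathcal H_\ell$ are self-adjoint for the equivalent weight $\exp(-\int p\,dr)$. They are conjugate to the angular components of $-\nabla^2+\omega-(1+w)/2$. This potential converges to the square well, so their spectra lie above some $2s_0>0$, except for the constant eigenfunction of $\mathcal H_0$. That eigenfunction is the phase mode, and we factor it out. Its pole cancels in $\mathcal K$, so $\mathcal K$ is analytic and $\|\mathcal K\|\lesssim1$ for $\mathrm{Re}\,s\ge-s_0$.

Let $e=-\chi w'/\|\chi w'\|$. Since $w'=w_0'+O(1)$, we have $\|\chi w'\|^2\sim4R^{d-1}/3\eta$ and $\int|e|\,dr\lesssim\eta^{1/2}$. Differentiating the stationary equation for $w$ gives

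$$\mathcal Lw'=-\eta^2(d-1)w'/r^2-\tfrac23\eta gF'.\tag{13}$$

Where $\chi'\neq0$, both $\eta w'$ and $\eta^2w''$ are $O(\eta)$. Hence $\|\mathcal Le\|\lesssim\eta^{3/2}$ and $|\langle\mathcal Le,e\rangle|\lesssim\eta^2$.

On functions $\zeta_\perp$ orthogonal to $e$, the usual layer estimate holds (cf. Ref. [12]):

$$\mathrm{Re}\langle\mathcal L\zeta_\perp,\zeta_\perp\rangle\gtrsim\|\zeta_\perp\|^2+\eta^2\|\zeta_\perp'\|^2.\tag{14}$$

Indeed, in the layer $\mathcal L$ tends to $-\partial_\xi^2+6H^2-2$, whose spectrum beyond the zero mode $H'$ starts at $3$. Outside the layer its potential is close to $4$. A partition of unity combines the two regions. The weight adds only terms of relative size $O(\eta)$, supported outside $\mathcal I$.

We also need the bounds

$$\|\mathcal Ke\|\lesssim(\eta\Lambda)^{1/2},\qquad|\langle\mathcal Ke,e\rangle|\lesssim\eta\Lambda^{1/2},\qquad\Lambda=1+|s|+\mu_\ell.\tag{15}$$

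To prove them, let $\psi=(s+\mathcal H_\ell)^{-1}e$. For $\ell=0$ we first remove the constant component of $e$, which is $O(\eta^{1/2})$ and satisfies the bounds trivially. Put

$$\mathcal E^2=(1+|s|)\|\psi\|^2+\|\psi'\|^2+\mu_\ell\|\psi/r\|^2 .$$

Testing the equation with $\psi$ gives $\mathcal E^2\lesssim\eta^{1/2}\sup_{\mathcal I}|\psi|$. The one-dimensional Sobolev inequality gives $\sup_{\mathcal I}|\psi|\lesssim\Lambda^{-1/4}\mathcal E$. Thus $\mathcal E\lesssim\eta^{1/2}\Lambda^{-1/4}$ and $\sup_{\mathcal I}|\psi|\lesssim(\eta/\Lambda)^{1/2}$. Integrating the equation over $\mathcal I$ then gives $\sup_{\mathcal I}|\psi'|\lesssim(\eta\Lambda)^{1/2}$. These estimates imply (15).

Now write $\zeta=\zeta_0e+\zeta_\perp$, and note that $|\zeta_0|\lesssim\|\zeta/r\|$. Absorbing the cross terms by means of (14), we find constants $c_1,c_2>0$ such that

$$
(\mathrm{Re}\pm\mathrm{Im})\langle\mathcal T\zeta,\zeta\rangle\ge\theta(|s|-2s_0)\|\zeta\|^2+(c_1\mu_\ell-c_2\Lambda^{1/2})|\zeta_0|^2+c_1\eta^{-2}\|\zeta_\perp\|^2,
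$$

where the sign is that of $\mathrm{Im}\,s$. By the Lax-Milgram lemma, $\mathcal T$ is uniformly invertible once $\Lambda$ exceeds a constant independent of $\eta$.

Only finitely many $\ell$ and bounded $s$ remain. For these, the block of $\mathcal T$ orthogonal to $e$ has an inverse of norm $O(\eta^2)$. The two off-diagonal blocks are $O(\eta^{-1/2})$ and $O(\eta^{-1})$. The eigenvalues are therefore, with multiplicities, the zeros of an analytic Schur complement equal to $\langle\mathcal Te,e\rangle+O(\eta^{1/2})$.

It remains to compute its limit. The source $-\chi w'/2$ tends to a unit point mass at $R$. The response $\psi$ to this source therefore has the limiting value $G_\ell$ at $R$, and one-sided derivatives $1-U_\ell$ and $-U_\ell$.

On $\mathcal I$, both $p'$ and $\psi'$ equal $\chi w/2$ plus a uniformly Lipschitz function. Integration by parts shows that their averages against $-\chi w'/2$ tend to the means of their one-sided limits. These means are $\frac12-j$ and $\frac12-U_\ell$. Using Eq. (13) and $F'=2(1+b)pp'$, we obtain

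$$
\begin{aligned}
\eta^{-2}\langle\mathcal Le,e\rangle&\to-(d-1)/R^2+2g(1+b)P(\tfrac12-j),\\
\eta^{-1}\langle\mathcal Ke,e\rangle&\to2g(1+b)P(\tfrac12-U_\ell)+gbsG_\ell .
\end{aligned}
$$

Hence $\langle\mathcal Te,e\rangle\to\mathcal D_\ell(s)$. Choose $s_0$ so that no zero lies on $\mathrm{Re}\,s=-s_0$. Hurwitz's theorem then proves the spectral assertion for $\delta=0$.

Next we restore the amplitude dynamics, keeping $\eta$ and $\varpi$ fixed. Write the perturbation of $W$ as $u-i\Gamma\psi$. The vector $V=\varpi\,(u,\psi,\zeta)$ obeys

$$\partial_tV=\mathsf M\nabla^2V-\delta^{-2}V_1\,\mathbf c+\mathcal B_\delta V,\tag{16}$$

with a constant matrix $\mathsf M$ and a constant vector $\mathbf c$. The operator $\mathcal B_\delta$ is of first order. Because $\delta^{-2}\rho^2=\delta^{-2}-\Gamma^2N$, its coefficients are bounded and converge uniformly as $\delta\to0$.

Without $\mathcal B_\delta$, Eq. (16) is block triangular. For a Fourier mode with wavevector $\mathbf m$ of length $m$, its $(u,\Gamma\psi)$ block is

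$$\begin{pmatrix}Ds+m^2+2\delta^{-2}&\beta m^2\\-\beta m^2-2\alpha\delta^{-2}&Ds+m^2\end{pmatrix}.$$

The two roots $Ds$ of the determinant have sum $-2(m^2+\delta^{-2})$ and product $m^2[(1+\beta^2)m^2+2D\delta^{-2}]$. Since $D>0$, they lie in a fixed sector about the negative axis, with moduli comparable to $m^2$ and $m^2+\delta^{-2}$.

Take $s$ in a sector slightly wider than the right half-plane. By Cramer's rule, the inverse block is $O((|s|+m^2)^{-1})$, and its first row is $O((|s|+m^2+\delta^{-2})^{-1})$. The latter bound controls $\delta^{-2}u$ in the equation for $\zeta$. The whole resolvent symbol is thus $O((|s|+m^2)^{-1})$, uniformly in $\delta$. It also converges locally uniformly in $\mathbf m$, so the resolvent converges in norm from $L^2$ to $H^1$.

For large $|s|$, a Neumann series now includes $\mathcal B_\delta$. It shows that the full generator is uniformly sectorial and that its resolvent converges in norm. In the limit $u=0$, and $\delta^{-2}u$ becomes the multiplier. The limit is therefore the resolvent for $\delta=0$, composed with the projection along $\mathbf c$ onto $u=0$.

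Under norm convergence, spectra are upper semicontinuous and isolated eigenvalues persist with their multiplicities [13]. This transfers the spectral assertion to small $\delta>0$. The $d+1$ symmetry modes remain exactly at $s=0$.

The emitted waves are not Eckhaus unstable. For $\delta=0$, perturbations of a wave running along the first axis satisfy

$$s+m^2+2ik_\infty m_1=\frac{\eta g}{3}\,\frac{2i(1+b)k_\infty m_1+bs}{\theta\eta^2s+\eta^2m^2+6w(\infty)^2-2}.$$

For $\mathrm{Re}\,s\ge-1$, the right side is $O(\eta(m+|s|))$. If $m\ge\frac12$, every such root has $\mathrm{Re}\,s\le-m^2/2$. If $m\le\frac12$, there is a single analytic root, close in $C^2$ to $-m^2-2ik_\infty m_1$. It vanishes at $\mathbf m=0$ and obeys $s(-\mathbf m)=\overline{s(\mathbf m)}$, so again $\mathrm{Re}\,s\le-m^2/2$.

The resolvent convergence above applies also to this constant-coefficient problem. For small $\delta$ it preserves both the gap at $m\ge\frac12$ and the analytic root with its outward group velocity. This completes the proof of (I).

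To prove (II), we locate the zeros of Eq. (6). Denote by $\langle\cdot\rangle_i$ and $\langle\cdot\rangle_o$ the integrals over $r<R$ and $r>R$ with weight $r^{d-1}Q^2$, normalized to $1$ at $r=R$. The equation $p_0'=p_0^2-k^2-(d-1)p_0/r+\mathbf 1_{r<R}$ implies, for $r\neq R$,

$$
\begin{aligned}
\big[r^{d-1}Q^2(rp_0'-p_0)\big]'&=2r^{d-1}Q^2p_0^2,\\
\big[r^{d-1}Q^2(rp_0'+p_0)\big]'&=2r^{d-1}Q^2(\mathbf 1_{r<R}-k^2).
\end{aligned}
$$

Integrating from $0$ and from $\infty$, we obtain

$$rp_0'>p_0\quad(r<R),\qquad|rp_0'|<p_0\quad(r>R),\tag{17}$$

$$
\begin{aligned}
2\langle p_0^2\rangle_i&=R(1-j)-P,&\qquad 2\langle p_0^2\rangle_o&=P+Rj,\\
2q^2\langle1\rangle_i&=R(1-j)+P,&\qquad 2k^2\langle1\rangle_o&=P-Rj .
\end{aligned}\tag{18}
$$

Write $\psi_s$ for the solution that defines $X_\ell(s)$ and $Y_\ell(s)$. Green's identity gives

$$X_\ell(s)=\big\langle s|\psi_s|^2+|\psi_s'|^2+\mu_\ell|\psi_s|^2/r^2\big\rangle_i,\qquad X_\ell(s)-X_\ell(0)=s\langle\psi_s\psi_0\rangle_i .$$

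Moreover $\psi_s=\mathcal H(s+\mathcal H)^{-1}\psi_0$, where $\mathcal H$ is the positive operator $\mathcal H_\ell$ with a Dirichlet condition at $R$. For $\mathrm{Re}\,s\ge0$ it follows that

$$\mathrm{Re}\,X_\ell\ge X_\ell(0),\qquad \mathrm{Im}\,X_\ell\cdot\mathrm{Im}\,s\ge0,\qquad|X_\ell(s)-X_\ell(0)|\le|s|X_\ell'(0),\tag{19}$$

with $X_\ell'(0)=\langle\psi_0^2\rangle_i$. The same holds for $Y_\ell$. Both $X_\ell(0)$ and $Y_\ell(0)$ increase with $\ell$. By the maximum principle, $X_\ell'(0)$ and $Y_\ell'(0)$ decrease with $\ell$.

For $\ell=0$ we have $\psi_0=1$. Put $\Sigma=\langle1\rangle_i+\langle1\rangle_o$. Then $sG_0\to1/\Sigma$ and $U_0\to\langle1\rangle_o/\Sigma$ as $s\to0$. First-order perturbation theory gives $dk^2/dR=1/\Sigma$. The outer logarithmic derivative depends on $k^2$ with slope $Y_0'(0)$, so $dP/dR=\langle1\rangle_o/\Sigma-j$. Hence

$$\mathcal D_0(0)=h_0'(R)=-\frac{d-1}{R^2}+g\Big[2(1+b)P\Big(\frac{\langle1\rangle_o}\Sigma-j\Big)-\frac b\Sigma\Big].\tag{20}$$

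For $\ell=1$, translation invariance gives $\psi_0=p_0/P$. Thus $X_1(0)=(1-j)/P$ and $Y_1(0)=j/P$, so that $G_1(0)=P$ and $U_1(0)=j$. By Eqs. (18),

$$U_1'(0)=\frac{(1-j)\langle p_0^2\rangle_o-j\langle p_0^2\rangle_i}{P}=\frac12 .$$

This gives $\mathcal D_1(0)=0$ and $\mathcal D_1'(0)=\theta+gP$.

For $\ell\ge2$ we use the comparison function $f=(p_0/P)^\ell$, which satisfies

$$\mathcal H_\ell f=\ell(\ell-1)\,f\,\big[\,r^{-2}-(p_0'/p_0)^2\,\big].$$

By (17), the right side is negative inside the core and positive outside. Green's identity then yields, at $s=0$,

$$X_\ell-\ell X_1=\langle\psi_0\mathcal H_\ell f\rangle_i<0,\qquad Y_\ell-\ell Y_1=\langle\psi_0\mathcal H_\ell f\rangle_o>0 .$$

Therefore $U_\ell(0)>j$, and Eqs. (7) are proved. The wave feedback thus opposes every static deformation of the core, in addition to the curvature term.

Now write $\mathcal D_\ell(s)=\mathcal D_\ell(0)+s[\theta+g\,\Xi_\ell(s)]$. For $\ell\ge1$ and $\mathrm{Re}\,s\ge0$, the bounds (19) give $|G_\ell|\le P$ and $\mathrm{Re}\,G_\ell\ge0$. Together with Eqs. (18) they also give

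$$
\begin{aligned}
|U_\ell(s)-U_\ell(0)|&=|G_\ell|\,\big|(1-U_\ell(0))(Y_\ell-Y_\ell(0))-U_\ell(0)(X_\ell-X_\ell(0))\big|\\
&\le|s|P\,[X_1'(0)+Y_1'(0)]=|s|R/2P .
\end{aligned}
$$

Consequently $\mathrm{Re}\,\Xi_\ell\ge-(1+b)R-\max(b,0)P$. The function $\Xi_0$ is continuous in the closed right half-plane and vanishes at infinity, where $X_0,Y_0\sim\sqrt s$. It is therefore bounded too.

Whenever $\mathrm{Re}(\theta+g\Xi_\ell)>0$, a zero must satisfy $s=-\mathcal D_\ell(0)/(\theta+g\Xi_\ell)$. This lies in the left half-plane if $\mathcal D_\ell(0)>0$, and is the simple translation zero if $\ell=1$. Conversely, $h_0'<0$ forces a positive zero of $\mathcal D_0$, since $\mathcal D_0(+\infty)=+\infty$.

The sign of $h_0'$ follows from Eqs. (5) and (20):

- For $d=1$, $h_0'=g/\Sigma>0$.
- For $d=2$, the bracket in Eq. (5) tends to $0$ as $R\to0$ and to $1$ as $R\to\infty$, so it increases on some interval.
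- For $d=3$, $P=k+1/R$, $j=1/R^2$ and $\langle1\rangle_o=1/2k$. As $R\to\pi/2$, the bracket in Eq. (20) tends to $(4/\pi)(1+b)(1-4/\pi^2)>0$.

In the last two cases, $h_0'>0$ on an interval once $g$ is large enough.

As $R\to\infty$, the product $qR$ stays bounded, so $\langle1\rangle_i\gtrsim R^3$. Also $\langle1\rangle_o\to\frac12$, $P\to1$ and $j\sim(d-1)/2R^2$. For $d=2,3$ we therefore have

$$h_0'(R)\sim-\frac{(d-1)[1+g(1+b)]}{R^2}<0 .$$

Finally, suppose $h_0'(R)>0$. Since $h$ is continuous in $R$ and uniformly close to $h_0$, it takes every value near $h_0(R)$. Eqs. (2) then give the open parameter set, and (II) is proved.

We now turn to breathing and swinging in one dimension. Here

$$Y_0=Y_1=\kappa_o-k,\qquad X_0=k+\kappa_i\tanh\kappa_iR,\qquad X_1=k+\kappa_i\coth\kappa_iR .$$

With $Z=\kappa_o/k$ and $\vartheta=\theta k/g$, Eq. (6) factorizes as $\mathcal D_\ell=g\,sG_\ell\,\Phi_\ell$, where

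$$\Phi_\ell=\vartheta\,\frac{X_\ell}k+\vartheta(Z-1)+\frac{2(1+b)}{Z+1}-b.\tag{21}$$

In $\mathrm{Re}\,s\ge0$, the factor $sG_\ell$ vanishes only at the translation zero. By (II), $\Phi_\ell$ has no zeros there for large $\theta$. As $\theta$ decreases, none can enter from infinity, where $\mathrm{Re}\,\Phi_\ell\to\infty$. None can enter through the origin, because $\Phi_\ell(0)\ge1$. The first entry is therefore at some $s=\pm i\Omega$ with $\Omega>0$, and it defines $\theta_\ell$.

At $s=i\Omega$, write $Z=x+i\sqrt{x^2-1}$ with $x>1$. Then $|Z+1|^2=2x(x+1)$. By (19), the real and imaginary parts of $\Phi_\ell=0$ imply

$$\vartheta\le\frac{bx-1-b}{x(x-1)},\qquad\vartheta\le\frac{1+b}{x(x+1)}.\tag{22}$$

If $b\le0$, the first inequality is impossible, so the pacemaker is stable for every $\theta$.

Let $b>0$. The first bound increases on $1<x\le1+2/b$, and the second decreases for all $x>1$. At $x=1+2/b$ both equal $b^2/[2(2+b)]$, which proves the upper bound (8). For large real $s$, the last two terms of Eq. (21) have a negative sum. Hence $\Phi_\ell$ has positive zeros when $\theta$ is small, and $\theta_\ell>0$.

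As $R\to0$, Eqs. (18) and (19) give $X_0/k\to0$ at bounded $Z$. The equation $\Phi_0=0$ then tends to

$$\vartheta Z^2-bZ+2+b-\vartheta=0 .$$

Near the bound (8), its roots are complex, with $\mathrm{Re}\,Z>0$ and

$$\mathrm{Re}\,s/k^2=\mathrm{Re}(Z^2-1)=\frac{b^2}{2\vartheta^2}-\frac{2+b}\vartheta .$$

This is positive just below the bound. By Hurwitz's theorem, the bound is asymptotically attained.

Last, let $b\to0+$ at fixed $R$. The first of the inequalities (22) gives $x>1/b$, so $\arg Z\to\pi/4$. The crossing condition becomes

$$\frac\theta g=\Psi\,(1\pm\varepsilon_1),\qquad\Psi=\frac{b-2(1+b)/(Z+1)}{\kappa_o+\kappa_i},\qquad\varepsilon_1\sim e^{-2\kappa_iR},$$

with the upper sign for breathing. The right side is positive only if $bZ\to2+2i$, which gives $\theta_\ell\sim gb^2/8k$. At that point $d\ln\Psi/d\ln\Omega\to-(1+i)/2$, so the crossing is unique and transversal. Linearizing in $\varepsilon_1$, we find

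$$\ln\frac{\theta_0}{\theta_1}=2\sqrt2\,e^{-2R\,\mathrm{Re}\,\kappa_i}\Big[\cos\Big(2R\,\mathrm{Im}\,\kappa_i-\frac\pi4\Big)+o(1)\Big].\tag{23}$$

Here $\kappa_i\sim(2+2i)k/b$ is evaluated at the crossing for $\varepsilon_1=0$ and is continuous in $b$. The sign of (23) therefore changes infinitely often, and (III) is proved.

In the original variables, with $k_0=\Gamma\delta k$ the physical wavenumber, the bound (8) guarantees stability to leading order when

$$\tau>\frac{3\beta^2\,|\alpha+\epsilon|\,\gamma\lambda}{\sqrt2\,k_0\,(1+\alpha\beta)(2+\alpha\beta+\beta^2)}.$$

For $d=1$ and $\beta=0$, the pacemakers are also nonlinearly stable. Theorem 1.1 of Beck *et al.* [11] applies to a source in a smooth reaction-diffusion system with diagonal diffusion matrix, under two assumptions:

- Its wave trains are diffusively stable and have outward group velocities.
- For all small $a_1>0$, its Floquet spectrum with weight $e^{-a_1|x|}$ lies strictly to the left of the imaginary axis, apart from the double symmetry eigenvalue.

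Small Gaussian-localized $C^2$ perturbations then give global solutions. Inside the cone bounded by the group velocities, these converge exponentially to a space-time translate of the source.

For $\beta=0$, Eqs. (1) have diagonal diffusion, and the first assumption is part of (I). The period map is conjugate to the semigroup generated by our linearization. With weight $e^{-a_1|x|}$, the outward group velocity moves the essential spectrum into the left half-plane. Every generalized eigenfunction also belongs to our larger space. Result (III) therefore gives the second assumption, for every $\theta$.

Equations (7) also bear on drift. Since $\mathcal D_1'(0)=\theta+gP>0$, no real zero can pass through the translation zero. The limiting problem thus has no bifurcation to spontaneous steady motion, in any of the three dimensions. The term $gP$ is a friction exerted by the emitted waves. Formally, it reduces the drift speed in a weak gradient of $h$ by the factor $\theta/(\theta+gP)$, relative to a front-velocity estimate of the kind used in Ref. [8]. We do not prove this last statement.

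We have shown that the pitchfork-Hopf amplitude equations support stable self-organized pacemakers on the line, in the plane and in space. The model and the idea that the waves arrest the core are due to Refs. [7–9]. The Hopf-Cole description of a prescribed core is standard [3,4]. Our reduction to a layer mode follows the singular limit eigenvalue method of Nishiura and Fujii [14], and oscillating layers and curved spots are familiar from activator-inhibitor systems [15,16]. In those systems, oscillations arise from the lag of the inhibitor. Here, in one dimension, they require the frequency feedback $-b\,\partial_t\phi$ in Eq. (4), and are absent for $\beta\le0$ however fast the real mode is. This agrees with the observation of breathing and swinging at $\beta>0$ in Ref. [8].

The proofs concern Eqs. (1), not a particular chemical model behind them. They apply for $1\ll\lambda\ll\nu^{1/4}$, with the limits ordered as in (I). The simulations of Ref. [8] used $\lambda\approx1$, so no quantitative comparison with them is claimed. Nonlinear stability is established only for $d=1$ and $\beta=0$, and the nonlinear saturation of the breathing and swinging modes remains open.

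---

[1] A. N. Zaikin and A. M. Zhabotinsky, Nature **225**, 535 (1970).

[2] J. J. Tyson and P. C. Fife, J. Chem. Phys. **73**, 2224 (1980).

[3] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, Berlin, 1984).

[4] M. Stich and A. S. Mikhailov, Physica D **215**, 38 (2006).

[5] R. Kollár and A. Scheel, SIAM J. Appl. Dyn. Syst. **6**, 236 (2007).

[6] G. Jaramillo and S. Venkataramani, arXiv:1706.00524; G. Jaramillo, arXiv:2207.01804.

[7] A. S. Mikhailov, Physica D **55**, 99 (1992).

[8] M. Stich, M. Ipsen, and A. S. Mikhailov, Phys. Rev. Lett. **86**, 4406 (2001).

[9] M. Stich, M. Ipsen, and A. S. Mikhailov, Physica D **171**, 19 (2002).

[10] B. Sandstede and A. Scheel, SIAM J. Appl. Dyn. Syst. **3**, 1 (2004).

[11] M. Beck, T. T. Nguyen, B. Sandstede, and K. Zumbrun, arXiv:1802.07676.

[12] X. Chen, Commun. Partial Differ. Equ. **19**, 1371 (1994).

[13] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1976), Chap. IV, §3.

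[14] Y. Nishiura and H. Fujii, SIAM J. Math. Anal. **18**, 1726 (1987).

[15] Y. Nishiura and M. Mimura, SIAM J. Appl. Math. **49**, 481 (1989).

[16] T. Ohta, M. Mimura, and R. Kobayashi, Physica D **34**, 115 (1989).
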